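\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fS{\mathfrak{S}}
\def\e{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Torsors under tori with no reciprocity obstruction]
{Pointless torsors under tori over $\C((x,y))$ with no reciprocity obstruction}
\author{Claude}
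\date{Autonomous unpublished manuscript}


\begin{abstract}
Over fields such as $\C((x,y))$, the Brauer group of a smooth proper variety
gives an obstruction to the existence of rational points, the reciprocity
obstruction of Colliot-Th\'el\`ene, Parimala and Suresh.
It has been an open question, recorded by Wittenberg, whether this obstruction
accounts for every failure of the local-global principle for torsors under tori.
We show that it does not, over $\C((x,y))$ and over $\C((x))(y)$.
In one example all unramified Brauer classes are constant.
In another, no obstruction appears over any finite extension of the ground field.
\end{abstract}

\maketitle

\section{Introduction}

A torsor under a torus may have points over every completion of the ground field
and no rational point. Over a number field this is always explained by the Brauer
group of a smooth compactification and the reciprocity law of class field theory
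\cite{San}.

The fields $\C((x,y))$ and $\C((x))(y)$ also have reciprocity laws, one for each
closed point of each regular model. Colliot-Th\'el\`ene, Parimala and Suresh
\cite{CTPS} turned these laws into an obstruction to the existence of rational
points, and used it to find the first torsors under tori over these fields
which violate the local-global principle with respect to all discrete valuations.
In his survey \cite[\S4.7]{Wit}, Wittenberg records as unknown whether this
\emph{reciprocity obstruction} always explains the absence of rational points on
smooth compactifications of torsors under tori over $\C((x,y))$.

We answer this question in the negative by means of two examples.
Let $K$ be either of the two fields, and let $L=K(\theta)$ and $K'=K(u)$ be the
quartic extensions given by
\[
\Big(\theta^2-\frac yx\Big)^2=y(1+\theta),
\qquad
u^4=\frac{1+y/x}{1+x^2/y}.
\]
The first example is the norm equation
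\[
N_{L\otimes K'/K'}(z)=1+\frac yx,
\]
regarded as a variety over $K$. It has solutions over all completions of $K$ and
none over $K$, and every Brauer class on a smooth compactification comes from $\Br(K)$.

Since new Brauer classes can appear when the ground field is enlarged, one may
try to repair the obstruction by applying it over all finite extensions of $K$.
The second example, in which $L$ is replaced by a Galois extension of degree 16,
shows that this is not enough either.

Both examples rest on the difference between the Brauer classes that exist near a
point of a model and those that exist globally. A solution of the equation would
determine a sign at each node of a cycle of curves, and these signs turn out to be
incompatible. The signs depend only on the structure of $L$ at the nodes.
This leaves us free to choose the global Galois group of $L$ so that the Brauer group
does not detect them.

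Sections~\ref{s:rec} and~\ref{s:node} contain the tools, and the main theorem is
stated in Section~\ref{s:results}. The construction common to the two examples
is carried out in Section~\ref{s:eq}. The examples follow, and we close with a
comparison with \cite{CTPS}.

Throughout, $k$ is an algebraically closed field of characteristic zero, and $K$
is either the fraction field $k((x,y))$ of $k[[x,y]]$ or the field $k((x))(y)$.

\section{The reciprocity obstruction}
\label{s:rec}

If $K=k((x,y))$, put $R=k[[x,y]]$ and $S=\Spec R$. If $K=k((x))(y)$, put
$R=k[[x]]$ and $S=\P^1_R$, with affine coordinate $y$.
Let $F$ be a finite extension of $K$. We write $\Omega_F$ for the set of all
discrete valuations of rank one on $F$, and $F_v$ for the completion at $v$.

Every $v\in\Omega_F$ is nonnegative on $R$, because $R^\times$ is divisible and
generates $R$ additively. We attach to $v$ a henselian valuation $\tilde v$ on
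$F_v$, nonnegative on $R$, such that
\[
\tilde v(x)>0.
\]
If $v(x)>0$ we take $\tilde v=v$. Otherwise $v$ is centered on a curve of $S$ on
which $x$ is not identically zero. Its residue field is then a finite extension of
$k((x))$, and $\tilde v$ is the composite of $v$ with the $x$-adic valuation of
that field.

A \emph{model} of $F$ is a regular integral scheme $\cS$, projective over $S$,
with function field $F$. Its closed points have residue field $k$.
An integral curve $C\subset\cS$ defines an element of $\Omega_F$, whose completion
we denote by $F_C$. For a closed point $P$, let $F_P$ be the fraction field of the
complete local ring $\widehat\cO_P$. The completion $F_b$ of $F_P$ at a height one
prime $b$ of $\widehat\cO_P$ is isomorphic to $k((s))((t))$, and taking residues
twice gives a homomorphism
\[
\inv_b\colon \Br(F_b)\to\Q/\Z(-1).
\]
The reciprocity law at $P$ \cite[\S1]{Kat} says that
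\begin{equation}
\label{e:law}
\sum_b\inv_b(\beta)=0\quad\text{for every }\beta\in\Br(F_P).
\end{equation}
The primes $b$ lying over a curve $C$ are the \emph{branches} of $C$ at $P$,
and for these we have $F_C\subset F_b$. For $\beta\in\Br(F_C)$ we let
$\inv_{C,P}(\beta)$ be the sum of the $\inv_b(\beta)$ over the branches.

Let $X$ be a smooth proper geometrically integral $F$-variety, let
$\alpha\in\Br(X)$, and let $(p_v)\in\prod_{v\in\Omega_F}X(F_v)$.
The pair $(X,\alpha)$ spreads out over a dense open subset of $\cS$, so by
properness $\alpha(p_C)$ is unramified for all but finitely many curves $C$.
We say that the family $(p_v)$ is \emph{unobstructed} if
\begin{equation}
\label{e:unobs}
\sum_{C\ni P}\inv_{C,P}\big(\alpha(p_C)\big)=0
\end{equation}
for every $\alpha\in\Br(X)$, every model $\cS$ and every closed point $P\in\cS$.
By \eqref{e:law}, a rational point gives an unobstructed family. When an
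unobstructed family exists there is no reciprocity obstruction in the sense of
\cite{CTPS}, on any model. Note that \eqref{e:unobs} holds automatically if
$\alpha$ is \emph{constant}, that is, if it comes from $\Br(F)$.

We need a standard bound on the Brauer group of a compactified torsor
(compare \cite{CTS,San}), in a form adapted to Weil restrictions.
Let $T_0$ be a $K$-torus with character lattice $\widehat T_0$, split by a Galois
extension $\widetilde L/K$ with group $G$. Let $K'/K$ be a Galois extension of
degree $n$, and put
\[
T=R_{K'/K}(T_0\times_KK').
\]
Let $Y$ be a $T$-torsor and $X$ a smooth compactification of $Y$.
For an arbitrary field extension $F/K$, put $F'=FK'$ and
\[
G_F=\Gal(\widetilde LF'/F').
\]
This is a subgroup of $G$, well defined up to conjugacy.

\begin{lem}
\label{l:Br}
There are homomorphisms
$\delta_F\colon\Br(X_F)\to H^2(G_F,\widehat T_0)^{n}$,
compatible with extension of $F$, with the following properties.
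\begin{enumerate}
\item The kernel of $\delta_F$ consists of the constant classes.
\item If $W\subset G_F$ is a subgroup such that $T_0$ is rational over
$(\widetilde LF')^W$, then the image of $\delta_F$ restricts to zero on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Over an algebraic closure $\bar F$, the variety $X$ is rational, so its Brauer
group vanishes. Moreover $\Pic(Y_{\bar F})=0$. The Hochschild--Serre spectral
sequence therefore embeds $\Br(X_F)$ into $H^2(F,\bar F[Y]^\times)$. As
$\bar F[Y]^\times/\bar F^\times=\widehat T$, we get an exact sequence
\begin{equation}
\label{e:Br}
\Br(F)\to\Br(X_F)\to H^2(F,\widehat T),
\end{equation}
functorial in $F$.

A profinite group has no nonzero continuous homomorphism to a lattice. Hence, for
a normal subgroup acting trivially on a lattice, the inflation-restriction
sequence is exact in degree 2 and inflation is injective. In particular
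$H^2(F,\widehat T)$ injects into $H^2(F(Y),\widehat T)$. If $T$ is rational over
$F$, then $X$ is rational over $F(Y)$, and it follows that the second map in
\eqref{e:Br} is zero.

As a Galois module over $F$, the lattice $\widehat T$ is a sum of modules induced
from $F'$. By Shapiro's lemma the restriction map
\[
H^2(F,\widehat T)\to H^2(F',\widehat T)=H^2(F',\widehat T_0)^n
\]
is injective. We define $\delta_F$ by composing it with \eqref{e:Br}, so that (1)
holds. Since $T\cong T_0^n$ over $F'$, the image of $\delta_F$ vanishes over every
extension of $F'$ over which $T_0$ is rational. Applied to $\widetilde LF'$, this
shows that the image lies in $H^2(G_F,\widehat T_0)^n$. Applied to
$(\widetilde LF')^W$, it gives (2).
\end{proof}

\section{Norms near a node}
\label{s:node}

In this section $F$ is the function field of a regular integral two-dimensional
$k$-scheme. A \emph{node} is a $k$-point $P$ at which two regular curves $C$ and
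$C'$ cross transversally. We fix local equations $t$ of $C$ and $s$ of $C'$, so
that $F_P=k((s,t))$, and we write $\sigma=\sqrt s$ and $\tau=\sqrt t$.

Let $A$ be an \'etale $F$-algebra, with norm $N\colon A^\times\to F^\times$.
We say that $A$ is \emph{biquadratic at $P$} if $A\otimes F_P$ is a product of
copies of $k((\sigma,\tau))$. Assume that this is the case.
The field $F_{C,P}=k((s))((t))$ contains both $F_P$ and $F_C$, and
$A\otimes F_{C,P}$ is a product of copies of $k((\sigma))((\tau))$.
For $f\in k((\sigma))((\tau))^\times$, let $\lc(f)\in k^\times$ be the leading
coefficient of $f$, taken first with respect to $\tau$ and then with respect to
$\sigma$. This is multiplicative in $f$, and Galois conjugation over $F_{C,P}$
changes it at most by a sign. We thus get a well-defined homomorphism
\[
\e_{C,P}\colon (A\otimes F_{C,P})^\times\to k^\times,
\qquad (z_i)_i\mapsto\prod_i\lc(z_i)^2 .
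\]
Exchanging the roles of $s$ and $t$ gives $\e_{C',P}$.

\begin{lem}
\label{l:node}
If $z\in A^\times$ and $N(z)$ is a unit at $P$, then $\e_{C,P}(z)=\e_{C',P}(z)$.
\end{lem}

\begin{proof}
Let $f\in k((\sigma,\tau))$ be the product of the components of $z$ in
$A\otimes F_P$, and let $V$ be the Galois group of $k((\sigma,\tau))$ over $F_P$.
The norm of $f$ is a unit, so the multiplicities of the divisor of $f$ on
$\Spec k[[\sigma,\tau]]$ add up to zero along each $V$-orbit of prime divisors.
Since $k[[\sigma,\tau]]$ is factorial, we can write
\[
f=h\cdot\prod_j\frac{g_j(f_j)}{f_j},
\qquad h\in k[[\sigma,\tau]]^\times,\quad g_j\in V,\quad
f_j\in k((\sigma,\tau))^\times.
\]
For either ordering of the variables, each quotient $g_j(f_j)/f_j$ has leading
coefficient $\pm1$. Hence both sides of the asserted equality are equal to $h(0,0)^2$.
\end{proof}

We denote the common value by $\e_P(z)$. The next lemma compares these values
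along a curve.

\begin{lem}
\label{l:curve}
Let $Q_1,\dots,Q_m$, with $m\ge1$, be nodes on a curve $C$ at which $A$ is
biquadratic. Assume that $A\otimes F_C$ is a product of copies of a single field
extension $M/F_C$. Let $z\in A^\times$ be such that $N(z)$ is a unit at every $Q_i$.
Then there is a rational function $\gamma$ on $C$ such that
\[
\gamma^2=N(z)|_C
\qquad\text{and}\qquad
\gamma(Q_i)=\e_{Q_i}(z)\ \text{ for all } i.
\]
\end{lem}

\begin{proof}
Let $f\in M$ be the product of the components of $z$ in $A\otimes F_C$.
Then $N_{M/F_C}(f)=N(z)$, so $f$ is a unit of $M$. Let $\bar f$ be its class in
the residue field $\kappa$ of $M$, and put $\gamma=N_{\kappa/k(C)}(\bar f)$.

Let $P$ be one of the $Q_i$. The fields $F_C$ and $F_{C,P}$ have the same
uniformizer $t$, and $M\otimes F_{C,P}$ is a product of copies of
$k((\sigma))((\tau))$. So $M/F_C$ has ramification index 2, which gives
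$\gamma^2=N(z)|_C$, and $\kappa\otimes_{k(C)}k((s))$ is the product of the
corresponding copies of $k((\sigma))$. Let $a_j\sigma^{e_j}$ be the leading terms
of the components of $\bar f$ in this product. By multiplicativity,
$\e_P(z)=\prod_ja_j^2$. On the other hand, the leading term of $\gamma$ at $P$ is
$\prod_j a_j^2(-s)^{e_j}$. Since $\gamma^2$ is a unit at $P$, we have
$\sum_je_j=0$, and so $\gamma(P)=\e_P(z)$.
\end{proof}

\section{Some results on torsors under tori}
\label{s:results}

Let $Y$ be a torsor under a torus $T$, and let $X$ be a smooth compactification.
The model for the question is the following theorem.

\begin{thm}[\cite{San}]
Over a number field, $X$ has a rational point as soon as it has an adelic point
orthogonal to $\Br(X)$.
\end{thm}

Over finite extensions of $k((x,y))$, the local-global principle holds for $Y$ when
$T$ is a rational variety; see \cite{CTGP}. Without rationality it fails.

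\begin{thm}[\cite{CTPS}]
Over $\C((x,y))$ and over $\C((x))(y)$ there are torsors under tori that have
points over all completions and no rational point.
\end{thm}

The absence of rational points in these examples is proved by a reciprocity
obstruction. In the converse direction, the duality theorems of
Colliot-Th\'el\`ene and Harari \cite{CTH} and of Izquierdo
\cite[Corollaire~4.4]{Izq} control the local-global principle by Brauer classes on
the open variety $Y$. Those classes may be ramified along $X\smallsetminus Y$, and
as noted in \cite[\S4.7]{Wit} this leaves open the question for $\Br(X)$.
For homogeneous spaces with nontrivial stabilizers, Izquierdo and Lucchini Arteche
\cite{ILA} showed that a Brauer--Manin obstruction over these fields is insufficient.

Our result is the following. None of the theorems just recalled is used in its proof.

\begin{thm}
\label{t:main}
Let $K=k((x,y))$ or $K=k((x))(y)$. There are smooth proper $K$-varieties $X_1$ and
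$X_2$, each a compactification of a torsor under a torus, which have points over
$K_v$ for every $v\in\Omega_K$, have no zero-cycle of degree one, and satisfy:
\begin{enumerate}
\item the map $\Br(K)\to\Br(X_1)$ is surjective;
\item for every finite extension $F/K$, the variety $X_2\times_KF$ has an
unobstructed family of local points.
\end{enumerate}
In particular, the reciprocity obstruction is not the only obstruction to the
existence of rational points on compactified torsors under tori over $K$.
\end{thm}

The varieties $X_1$ and $X_2$ are given by Theorems~\ref{t:eg1} and~\ref{t:eg2}.
In both cases we start from an extension $L/K$ of degree $n$ which is biquadratic
at the nodes of a chain of curves. We pass to a cyclic extension $K'/K$ in which
the chain lifts to a configuration containing cycles, and we ask whether a certain
element of $K'$ is a norm from $L\otimes K'$. This element is an $n$-th power in
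every completion, so local solutions exist. Section~\ref{s:node} rules out global
ones. What then remains is a computation with the Galois group of $L$.

\section{A family of norm equations}
\label{s:eq}

Fix $r\ge2$. Let $S_r\to S$ be the sequence of $r$ blow-ups whose first center is
the point $x=y=0$, and whose further centers are the points where the latest
exceptional curve meets the strict transform of $y=0$.
The locus $x=0$ in $S_r$ is a chain of curves
\[
E_0\cup E_1\cup\dots\cup E_r,
\]
where $E_0$ is the strict transform of $x=0$. Along $E_j$ the functions $x$ and
$y$ have orders $1$ and $j$. For $1\le j\le r-1$, the node $P_j=E_j\cap E_{j+1}$
has the parameters
\[
s_j=y/x^j,\qquad t_j=x^{j+1}/y,
\]
where $t_j$ defines $E_j$ and $s_j$ defines $E_{j+1}$. Put
\[
\xi=y/x,\qquad \eta=x^r/y,\qquad\text{so that}\quad \xi\eta=x^{r-1}.
\]
The function $\xi$ is regular and zero at all points of $E_2\cup\dots\cup E_r$,
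and it restricts to a coordinate on $E_1$. The function $\eta$ is regular and zero
at all points of $E_0\cup\dots\cup E_{r-1}$, and it restricts to a coordinate on $E_r$.

Let $L/K$ be a field extension of degree $n$, and let $T_0$ be its norm one torus.
Define
\[
K'=K(u),\qquad u^n=\frac{1+\xi}{1+\eta}.
\]
This is a cyclic extension of degree $n$, as one sees by restricting the equation
to $E_1$. Let $Y$ be the Weil restriction from $K'$ to $K$ of the variety
\begin{equation}
\label{e:Y}
N_{L\otimes K'/K'}(z)=1+\xi .
\end{equation}
It is a torsor under $T=R_{K'/K}(T_0\times_KK')$. Let $X$ be any smooth
compactification of $Y$.

\begin{prop}
\label{p:eq}
For every finite extension $F/K$ and every $v\in\Omega_F$ we have
$Y(F_v)\ne\emptyset$. Assume that $L$ is biquadratic at $P_1,\dots,P_{r-1}$, and
that either $n=4$ or $L/K$ is Galois. Then $X$ has no zero-cycle of degree one.
\end{prop}

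\begin{proof}
Since $\tilde v(\xi\eta)>0$, we have $\tilde v(\xi)>0$ or $\tilde v(\eta)>0$.
Accordingly, at least one of
\begin{equation}
\label{e:zpm}
z_+=(1+\xi)^{1/n},\qquad z_-=u\,(1+\eta)^{1/n}
\end{equation}
is defined in $K'\otimes F_v$, the root being the one congruent to $1$ for
$\tilde v$. The norm of a scalar is its $n$-th power, so this is a solution of
\eqref{e:Y}.

Under the additional assumptions, suppose that $z\in A:=L\otimes K'$ solves
\eqref{e:Y}. Let $U\subset S_r$ be the open set on which $1+\xi$ and $1+\eta$ are
regular and invertible. It contains the nodes $P_j$. The equation of $u$ defines
an \'etale cover $U'\to U$ with function field $K'$.

Over $P_j$ lie $n$ nodes $P_j^\zeta$, indexed by the value $\zeta\in\mu_n$ of $u$,
and $A$ is biquadratic at each of them. Over an inner curve $E_j$, with $1<j<r$,
lie $n$ curves $E_j^\zeta$, and $E_j^\zeta$ joins $P_{j-1}^\zeta$ to $P_j^\zeta$.
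The inverse images $E_1'$ and $E_r'$ of the two outer curves are given by
$u^n=1+\xi$ and $u^{-n}=1+\eta$. They are irreducible, with function field $k(u)$.
Thus $E_1'$ contains all the $P_1^\zeta$, and $E_r'$ contains all the
$P_{r-1}^\zeta$.

Lemma~\ref{l:curve} applies to each of these curves $C$. Indeed, $N(z)=1+\xi$ is a
unit on $U'$. If $L/K$ is Galois, the factors of $A\otimes K'_C$ are isomorphic to
each other. If $n=4$, this algebra is a field, since it remains a field over
$K'_{C,P}$ for a node $P$ on $C$.

On $E_r'$ and on the curves $E_j^\zeta$ we have $N(z)=1$, so the function $\gamma$
of the lemma is constant. Hence $\e_P(z)$ takes the same value at all the nodes
$P=P_j^\zeta$. On $E_1'$, however, we have $N(z)=u^n$. Here $n$ is divisible by 4,
and $\gamma=\pm u^{n/2}$ takes opposite values at $P_1^1$ and at $P_1^\zeta$ when
$\zeta$ is a primitive $n$-th root of unity. This contradiction shows that
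$Y(K)=\emptyset$.

Finally, suppose that $X$ has a point over a finite extension $F/K$. As $X$ is
smooth, $Y$ then has a point over $F((\lambda))$. The map
$H^1(F,T)\to H^1(F((\lambda)),T)$ is injective, because taking leading
coefficients over a splitting field of $T$ gives a retraction. Hence
$Y(F)\ne\emptyset$, and $[F:K]$ kills the class of $Y$ in $H^1(K,T)$. That class
is nonzero, so the degrees of the closed points of $X$ have a common factor.
\end{proof}

\section{First example}
\label{s:eg1}

We take $r=2$, and we write $s=s_1=\xi=y/x$ and $t=t_1=\eta=x^2/y$.
Note that $y=s^2t$.

\begin{thm}
\label{t:eg1}
The algebra
\[
L=K[\theta]\big/\big((\theta^2-s)^2-y(1+\theta)\big)
\]
is a field. The associated variety $X$ has points over all completions of $K$ and
no zero-cycle of degree one, and every class in $\Br(X)$ is constant.
\end{thm}

\begin{proof}
Setting $\phi=\theta^2/s-1$, we can present $L$ by the two equations
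\[
\theta^2=s(1+\phi),\qquad \phi^2=t(1+\theta).
\]
Over $k[[s,t]]$ they define a local algebra which is free of rank 4 and has
maximal ideal $(\theta,\phi)$. This algebra is therefore $k[[\theta,\phi]]$.
In it $1+\theta$ and $1+\phi$ are squares, and so are $s$ and $t$. Hence
\[
L\otimes K_{P_1}=k((\sqrt s,\sqrt t)).
\]
Thus $L$ is a field, it is biquadratic at $P_1$, and Proposition~\ref{p:eq}
applies. It remains to compute the Brauer group. We use the notation of
Lemma~\ref{l:Br}, with $\widetilde L$ the Galois closure of $L$.

\begin{lem}
\label{l:S4}
The group $G_K=\Gal(\widetilde LK'/K')$ is the symmetric group $\fS_4$.
\end{lem}

\begin{proof}
The field $K'$ embeds into $K_{P_1}$, so $G_K$ contains the normal Klein subgroup
of $\fS_4$. It is then enough to show that the resolvent cubic has group $\fS_3$
over $K'$. The quartic is $\theta^4-2s\theta^2-y\theta+s^2-y$, and its resolvent is
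\[
\Theta^3-4s\Theta^2+4y\Theta-y^2.
\]
The substitution $\Theta=-xy/\nu$ turns the resolvent equation into
\[
\nu^3+4x\nu^2+4xy\nu+x^3y=0.
\]
A root $\nu\in k((x,y))$ would lie in $k[[x,y]]$ and divide $x^3y$. It cannot be
divisible by $y$, for then $y^2$ would divide all terms but the last. So $\nu$ is
a unit times a power of $x$. Reducing modulo $y$ gives $\nu\equiv-4x$, so $\nu$ is
a unit times $x$. But then $x^3$ divides all terms except $4xy\nu$, which is
impossible. The cubic is thus irreducible over $K$, and hence over the quartic
extension $K'$.

The discriminant of the resolvent is $s^6t^2D$, where
\[
D=256(1-s-t)+288st-27s^2t^2.
\]
On the curve $E_1'$ we have $t=0$ and $s=u^4-1$, so $D$ restricts to
$256(2-u^4)$. This is not a square in $k(u)$, so $D$ is not a square in $K'$.
\end{proof}

We now have the exact sequence of $\fS_4$-modules
\[
0\to\Z\to\Z[\fS_4/\fS_3]\to\widehat T_0\to0.
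\]
The restriction $H^2(\fS_4,\Z)\to H^2(\fS_3,\Z)$ is surjective, both groups being
generated by the sign character. Therefore $H^2(\fS_4,\widehat T_0)$ injects into
the Schur multiplier $H^3(\fS_4,\Z)$. By \cite{Sch}, this multiplier has order 2,
and in a double cover representing its generator the lifts of $(12)$ and $(34)$ do
not commute. So the generator restricts nontrivially to
$W=\langle(12),(34)\rangle$, and
\[
H^2(\fS_4,\widehat T_0)\to H^2(W,\widehat T_0)
\]
is injective.

Over the fixed field of $W$, the algebra $L$ becomes a product of two quadratic
fields, with norms $N_1$ and $N_2$. After inverting the second variable, $T_0$ is
given there by $N_1(z_1)=N_2(z_2)\ne0$. This is an open subset of a quadric with a
smooth rational point, so it is rational. By Lemma~\ref{l:Br}(2) we get
$\delta_K=0$, and by Lemma~\ref{l:Br}(1) all classes in $\Br(X)$ are constant.
\end{proof}

\begin{rmk}
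The variety $X$ has dimension 12. Over $K'$, equation \eqref{e:Y} is already a
counter-example, by the same proof, and it has dimension 3. Over finite extensions
of $k((x,y))$ no smaller dimension is possible, since tori of dimension at most 2
are rational \cite{Vos}.
\end{rmk}

\begin{rmk}
The unramified Brauer group does not control weak approximation on tori either.
The computation above shows that the three-dimensional $K$-torus $T_0$ has only
constant unramified Brauer classes. For $j=1,2$, an element of $T_0(K_{E_j})$ is a
unit of the field $L\otimes K_{E_j}$, and the norm of its residue class defines a
locally constant map $\gamma_j\colon T_0(K_{E_j})\to\{\pm1\}$. By the proof of
Lemma~\ref{l:curve}, $\gamma_1$ and $\gamma_2$ both agree with $\e_{P_1}$ on
$T_0(K)$. Since $\gamma_1(1)=1$ and $\gamma_2(\sqrt{-1})=-1$, the group $T_0(K)$ is
not dense in $T_0(K_{E_1})\times T_0(K_{E_2})$.
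\end{rmk}

\section{Second example}
\label{s:eg2}

Over the splitting field of the resolvent cubic, the extension used in the first
example becomes biquadratic, and the computation of the Brauer group no longer
applies. We now choose $L$ so that any reduction of its Galois group makes the
local Galois groups cyclic above one of the nodes.

We take $r=4$, and we write $s=s_2=y/x^2$ and $t=t_2=x^3/y$. Put
\[
a=\frac{1+s}{2+s+t},\qquad a'=1-a=\frac{1+t}{2+s+t}.
\]

\begin{thm}
\label{t:eg2}
The field
\[
L=K\Big(\sqrt a,\ \sqrt{a'},\ \sqrt{s(1+\sqrt a)},\ \sqrt t\Big)
\]
is Galois of degree 16 over $K$. The associated variety $X$ has no zero-cycle of
degree one. For every finite extension $F/K$, the variety $X_F$ has an
unobstructed family of local points.
\end{thm}

\begin{proof}
Choose $\theta_1,\theta_2$ with
\[
\theta_1^2=s(1+\sqrt a),\qquad\theta_2^2=s(1-\sqrt a),\qquad
\theta_1\theta_2=s\sqrt{a'}.
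\]
Then $L=K(\theta_1,\theta_2,\sqrt t)$ is Galois over $K$. Its group $G$ embeds into
$\Delta\times\langle\iota\rangle$, where $\Delta$ is the dihedral group of signed
permutations of $\theta_1,\theta_2$, and $\iota$ changes the sign of $\sqrt t$.
Let $\rho\in\Delta$ have order 4. The elements fixing both $\sqrt a$ and
$\sqrt{a'}$ are those of the center $\langle\rho^2,\iota\rangle$.

Let $K_j$ be the fraction field of the henselization of $\cO_{S_4,P_j}$, and let
$G_j=\Gal(LK_j/K_j)$, a subgroup of $G$ defined up to conjugacy.

\begin{lem}
\label{l:groups}
For $j=1,2,3$ we have $LK_j=K_j(\sqrt{s_j},\sqrt{t_j})$. Moreover
$G=\Delta\times\langle\iota\rangle$ and $G_2=\langle\rho^2,\iota\rangle$, and no
proper subgroup of $G$ contains a conjugate of each of $G_1,G_2,G_3$.
\end{lem}

\begin{proof}
We use repeatedly that the units of a henselian local ring with residue field $k$
are squares.

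At $P_1$ we have $s=1/t_1$ and $t=s_1t_1^2$, and
\[
a'=t_1\cdot\frac{1+t}{1+2t_1+tt_1}.
\]
So $a=1-a'$ is a square in $K_1$. Labelling the roots so that $\sqrt a\equiv1$, we
see that $1+\sqrt a$ is a square too. Hence $LK_1=K_1(\sqrt{s_1},\sqrt{t_1})$, and
$G_1$ fixes $\sqrt a$ but not $\sqrt{a'}$.

At $P_2$ we have $a\equiv a'\equiv1/2$, so $a$, $a'$ and $1+\sqrt a$ are squares in
$K_2$. Hence $LK_2=K_2(\sqrt s,\sqrt t)$. The group $G_2$ has order 4 and fixes
$\sqrt a$ and $\sqrt{a'}$, so it equals $\langle\rho^2,\iota\rangle$.

At $P_3$ we have $t=1/s_3$ and $s=s_3^2t_3$, and
\[
a=s_3\cdot\frac{1+s}{1+2s_3+ss_3}.
\]
So $a'$ is a square in $K_3$, and $1+\sqrt a$ is a square in $K_3(\sqrt{s_3})$.
Hence $LK_3=K_3(\sqrt{s_3},\sqrt{t_3})$, and $G_3$ fixes $\sqrt{a'}$ but not
$\sqrt a$.

A subgroup of $\Delta\times\langle\iota\rangle$ containing conjugates of all three
groups thus contains the center and surjects onto the quotient by the center. It is
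therefore the whole group, and this applies in particular to $G$.
\end{proof}

By the lemma, $L$ has degree 16 and is biquadratic at the three nodes, so
Proposition~\ref{p:eq} shows that $X$ has no zero-cycle of degree one.
Now fix a finite extension $F/K$.

\begin{lem}
\label{l:cut}
There is an index $j\in\{1,2,3\}$ such that every class in $\Br(X_F)$ becomes
constant over every extension $\Phi$ of $F$ into which $K_j$ embeds over $K$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{l:Br} with $\widetilde L=L$. Since
$\widehat T_0=\Z[G]/\Z$, we have $H^2(W,\widehat T_0)=H^3(W,\Z)$ for every subgroup
$W\subset G$, compatibly with restriction. So it suffices to choose $j$ such that
\begin{equation}
\label{e:res}
H^3(G_F,\Z)\to H^3(G_\Phi,\Z)
\end{equation}
is zero for all $\Phi$ as in the statement. Note that $G_\Phi$ is contained in the
intersection of $G_F$ with a conjugate of $G_j$.

If $G_F\ne G$, then by Lemma~\ref{l:groups} we can choose $j$ so that $G_F$
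contains no conjugate of $G_j$. Then $G_\Phi$ has order at most 2, and
$H^3(G_\Phi,\Z)=0$.

If $G_F=G$, we take $j=2$. Then \eqref{e:res} factors through the restriction from
$\langle\rho,\iota\rangle$ to $\langle\rho^2,\iota\rangle$. For a finite abelian
group $W$ we have, functorially, $H^3(W,\Z)=\Hom(\bigwedge^2W,\Q/\Z)$. The
restriction in question is zero because
$\rho^2\wedge\iota=\rho\wedge\iota^2=0$ in $\bigwedge^2\langle\rho,\iota\rangle$.
\end{proof}

We cut the chain at the node $P_j$ given by Lemma~\ref{l:cut}, and put
\[
E_-=E_0\cup\dots\cup E_j,\qquad E_+=E_{j+1}\cup\dots\cup E_4.
\]
Then $E_-\cap E_+=\{P_j\}$, the function $\xi$ vanishes on $E_+$, and $\eta$
vanishes on $E_-$. For $v\in\Omega_F$, the center of $\tilde v$ on $S_4$ lies in
$E_+\cup E_-$. With the notation of \eqref{e:zpm}, define $p_v\in Y(F_v)$ by
\[
p_v=
\begin{cases}
z_+&\text{if the center of $\tilde v$ lies in $E_+$,}\\
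z_-&\text{otherwise.}
\end{cases}
\]
We claim that this family is unobstructed. Let $\alpha\in\Br(X_F)$, and let $\cS$
be a model of $F$.

If we blow up a closed point $P$ of $\cS$, the sum \eqref{e:unobs} at $P$ equals
the total of the sums at the points above $P$. This is because the exceptional
curve is a complete curve over $k$, so its own contributions add up to zero.
By resolution of indeterminacy, we may therefore assume that there is a morphism
$\cS\to S_4$ over $S$.

Let $P\in\cS$ be a closed point and $Q\in E_+\cup E_-$ its image. If $Q\in E_+$,
then $z_+$ is defined over $F_P$, using the root congruent to 1 in
$\widehat\cO_P$. If $Q\in E_-$, the same holds for $z_-$. Put
\[
\beta=\alpha(z_\pm)\in\Br(F_P)\qquad\text{if }Q\in E_\pm .
\]
This is unambiguous. Indeed, if $Q=P_j$, then $K_j$ embeds into $F_P$, so $\alpha$
is constant over $F_P$ by Lemma~\ref{l:cut}.

Let $b$ be a branch at $P$ of a curve $C$, and let $v$ be the valuation of $C$.
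The rank two valuation of $F_b$ is centered at $P$, and its restriction to $F_C$
equals or refines $\tilde v$. So the center of $\tilde v$ on $S_4$ specializes to
$Q$. Thus $p_C=z_+$ forces $Q\in E_+$, and $p_C=z_-$ forces $Q\in E_-$.
The roots chosen in $F_C$ and in $F_P$ are both congruent to 1 for the rank two
valuation, so they coincide in $F_b$. Hence $\alpha(p_C)$ and $\beta$ have the same
image in $\Br(F_b)$.

If a height one prime $b$ of $\widehat\cO_P$ is not a branch of any curve, then its
valuation ring contains $F$. Since $X_F$ is proper, $\beta$ is unramified at such
a prime. We conclude from \eqref{e:law} that
\[
\sum_{C\ni P}\inv_{C,P}\big(\alpha(p_C)\big)=\sum_b\inv_b(\beta)=0.
\]
This proves the claim and the theorem.
\end{proof}

\section{The examples of Colliot-Th\'el\`ene, Parimala and Suresh}

The torsors studied in \cite{CTPS} are given by equations of the form
\[
(X_1^2-aY_1^2)(X_2^2-bY_2^2)(X_3^2-abY_3^2)=c.
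\]
Their tori are split by the biquadratic extension generated by $\sqrt a$ and
$\sqrt b$. The obstruction comes from the residues of one unramified quaternion
algebra along a cycle of curves. We owe to that paper the idea of placing
biquadratic ramification along a cycle, and that of reaching $\C((x,y))$ by Weil
restriction.

Other ingredients are also known. Elements which are powers in every completion
without being powers occur in \cite{Jaw} and \cite{CTOP}. On elements of norm one,
the sign $\e$ is the usual invariant of $R$-equivalence on a biquadratic norm one
torus \cite{CTS}. The triviality of the unramified Brauer group for quartic norm
one tori with group $\fS_4$, which we reproved in Section~\ref{s:eg1}, can be found
in \cite{Kun}.

The difference from \cite{CTPS} is that the extension is required to be biquadratic
only at the nodes. Lemma~\ref{l:curve} carries the sign from one node to the next
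without using any Brauer class on $X$, so the contradiction survives when no such
class detects it.

\end{document}
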